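\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}\newcommand{\N}{\mathbb N}\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\dv}{div}

\title{Column relations in moment problems\\ and Hilbert's tenth problem}
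\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multisequence with a representing measure has positive semidefinite moment matrices, and the measure lives on the common zeros of their column relations. Two questions run through the theory of truncated and full moment problems. The first is how far a positive moment matrix can be extended. The second is which column relations have the \emph{moment property}, that is, make positivity sufficient for the existence of a representing measure.

We prove that neither question has an algorithmic answer. In a fixed number of variables, it is undecidable whether a rational moment matrix $M(2)$ has positive extensions of every order, and whether a finite system of quadratic column relations has the moment property. On a fixed irreducible real algebraic set, it is undecidable whether a linear polynomial is a sum of squares. We also show that the moment property can hold in dimension two or more in the absence of nonconstant bounded polynomials. For an explicit family of nonsingular surfaces in $\C^2$, it holds exactly when a certain point on a cubic curve has infinite order.
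\end{abstract}

\section{Introduction}

Let $\gamma\equiv\gamma^{(2n)}=\{\gamma_\alpha\}_{|\alpha|\le 2n}$ be a real multisequence in $d$ variables. The \emph{truncated moment problem} asks for a positive Borel measure $\mu$ on $\R^d$, called a \emph{representing measure}, with $\gamma_\alpha=\int x^\alpha\,d\mu$. For $n=\infty$ this is the \emph{full} moment problem. Complex problems are included by passing to real and imaginary parts. The data determine the \emph{Riesz functional} $\Lambda(x^\alpha):=\gamma_\alpha$ and the \emph{moment matrix} $M(n):=(\gamma_{\alpha+\beta})_{|\alpha|,|\beta|\le n}$. If the coefficient vector of a polynomial $q$ lies in $\ker M(n)$, we write $q(X)=0$ and speak of a \emph{column relation}.

By the work of Curto and Fialkow \cite{CF05}, $\gamma^{(2n)}$ has a representing measure if and only if some positive extension $M(n+j)$ of $M(n)$ has in turn a rank-preserving extension. Extensions are hard to construct. Curto and Yoo \cite{CY} point this out for the single step from $M(3)$ to $M(4)$. For a family of cubic relations $Z^3=itZ+u\bar Z$ they avoid that step, and obtain a computable criterion from a hidden column relation. It is natural to ask for computable answers, for arbitrary relations, to the following questions.

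\smallskip
\noindent(Q1) Does a given $M(n)\ge0$ have positive extensions of every finite order?

\noindent(Q2) Given $q_1,\dots,q_r$, does every full sequence with $M(\infty)\ge0$ and $q_1(X)=\dots=q_r(X)=0$ have a representing measure?

\noindent(Q3) Is a given polynomial a sum of squares modulo $q_1,\dots,q_r$?
\smallskip

When the answer to (Q2) is yes, the relations have the \emph{moment property}; in the terminology of Stochel \cite{Sto}, their zero set is of \emph{type A}. Question (Q3) is the algebraic counterpart of (Q1), and a case of the membership problem for quadratic modules, studied in one variable in \cite{Aug}. The main known results are these.

\smallskip
\noindent(i) Lines and conics have the moment property \cite{Sto}. For lines, ellipses, parabolas and hyperbolas, a bounded number of extension steps settles the truncated problem \cite{CF08}.

\noindent(ii) Extremal truncated problems are settled by positivity and consistency \cite{CFM}; see also \cite{CY}, \cite{CM}. The nonnegative polynomials on plane cubics are described in \cite{KZ}.

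\noindent(iii) The curves with the moment property have been classified \cite{Sche03}, \cite{Pla}. On other curves, $M(n)$ may extend to every order and have no representing measure \cite{NZZ}.

\noindent(iv) Compact algebraic sets have the moment property \cite{Schm91}. More generally, Schm\"udgen's fibre theorem \cite{Schm03} reduces (Q2) to the level sets of the bounded polynomials.

\noindent(v) In dimension at least two, the moment property fails whenever sums of squares obey degree bounds \cite{Sche05}.
\smallskip

Items (iv) and (v) leave a gap. Mondal and Netzer \cite{MN} found semialgebraic sets to which neither method appears to apply. We know of no earlier example, in dimension at least two, of the moment property holding without nonconstant bounded polynomials. We will see that such examples exist, and that arithmetic governs what happens in the gap.

\subsection{Column Relations and the Moment Property}

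Let $\cA=\R[x_1,\dots,x_d]/(q_1,\dots,q_r)$. The real characters of $\cA$ form the real zero set $\cV(\cA)$ of the $q_j$. A linear functional $\Lambda$ on $\cA$ is \emph{positive} if $\Lambda(f^2)\ge0$ for all $f$. We extend $\Lambda$ linearly to $\cA\otimes\C$; then $|\Lambda(f)|^2\le\Lambda(1)\Lambda(|f|^2)$. Positive functionals correspond to the sequences in (Q2), so the moment property depends only on the algebra $\cA$. It passes to quotients, since a measure with $\int q^2\,d\mu=0$ is carried by the zeros of $q$. By Haviland's theorem \cite[Chapter 1]{Schm17}, it holds if and only if $\Lambda(f)\ge0$ whenever $\Lambda$ is positive and $f\ge0$ on $\cV(\cA)$.

Every presentation of $\cA$ can be made \emph{quadratic}, meaning that $\deg q_j\le2$, by repeatedly adjoining a generator equal to the product of two earlier ones. We will use two results from the list above.

\begin{theorem}[Fibre theorem; \cite{Schm03}, {\cite[Chapter 13]{Schm17}}]\label{fibre}
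Let $h_1,\dots,h_l\in\cA$ be bounded on $\cV(\cA)$. Then $\cA$ has the moment property if and only if $\cA/(h_1-h_1(x),\dots,h_l-h_l(x))$ has it for every $x\in\cV(\cA)$.
\end{theorem}

\begin{theorem}[\cite{Sche00}, \cite{PS}]\label{curves}
A nonsingular irreducible affine real curve of positive genus, all of whose points at infinity are real, does not have the moment property.
\end{theorem}

\subsection{Diophantine Sets}

A set $S\subseteq\N$ is \emph{recursively enumerable} if some algorithm lists its elements. There are such sets for which membership is undecidable.

\begin{theorem}[Davis, Putnam, Robinson, Matiyasevich; see \cite{Dav}]\label{dprm}
For every recursively enumerable $S\subseteq\N$ there is a polynomial $U(s,m_1,\dots,m_k)$ with integer coefficients such that $s\in S$ if and only if $U(s,m)=0$ for some $m\in\Z^k$.
\end{theorem}

\subsection{Statement of the Main Results}

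\begin{theorem}\label{main}
Let $S\subseteq\N$ be recursively enumerable. There are an integer $d$, an irreducible real algebraic set $V\subseteq\R^d$ defined over $\Q$, and an algorithm which assigns to each $s\in\N$ the following rational data in $d$ variables: a sequence $\gamma_s\equiv\gamma_s^{(4)}$ with $M(2)\ge0$, a finite system $\mathcal Q_s$ of quadratic relations, and a linear polynomial $f_s$. For these data the following statements are equivalent.

\noindent\textup{(i)} $s\in S$.

\noindent\textup{(ii)} For some $n$, the matrix $M(2)(\gamma_s)$ has no positive extension $M(n)$.

\noindent\textup{(iii)} $\mathcal Q_s$ does not have the moment property.

\noindent\textup{(iv)} $f_s$ coincides on $V$ with a sum of squares of polynomials.
\end{theorem}

\begin{corollary}\label{cor}
In a fixed number of variables, each of \textup{(Q1)}, \textup{(Q2)} and \textup{(Q3)} is undecidable. No computable function of the data bounds the order at which positive extension first fails, or the degrees needed in a sum of squares representation on $V$.
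\end{corollary}

By contrast, the existence of a representing measure for rational truncated data is decidable, by Richter's theorem on atomic measures \cite[Chapter 1]{Schm17} and Tarski's decision procedure. What cannot be predicted is whether the extension process will ever reject data that have no measure. Our $d$ is very large, and we make no claim of undecidability in the plane. Arithmetic, however, enters already in two complex variables.

\begin{theorem}\label{surface}
For $\beta\ge0$, the equations
\begin{equation}\label{rel}
\bar zw-z\bar w=2i,\qquad \bar ww=\bar z^2z^2+\beta
\end{equation}
define a nonsingular irreducible real surface $V_\beta\subseteq\C^2$. The following statements are equivalent.

\noindent\textup{(i)} The relations \eqref{rel} have the moment property.

\noindent\textup{(ii)} Every polynomial in $z,\bar z,w,\bar w$ that is bounded on $V_\beta$ is constant there.

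\noindent\textup{(iii)} The point $(0,i)$ has infinite order on the cubic $y^2=x^3+\beta x-1$.

\noindent They are true for $\beta=1$ and false for $\beta=0$.
\end{theorem}

One mechanism underlies all the proofs. An element $g$ that oscillates with a high frequency $m$ has high degree in the coordinates, while $|g|^2$ may have low degree. Positivity of the large moment matrices therefore imposes on the low order moments a family of hidden inequalities, indexed by $m\in\Z^k$.

Several ingredients have antecedents. Encoding a Diophantine equation in the exponents of monomials is familiar from undecidability results for differential equations \cite{Adl}, \cite{DL}. For noncommutative algebras, positivity is known to be undecidable \cite{MSZ}. The surfaces $V_\beta$ come from the classical extensions of an elliptic curve by $\C^*$ that have no nonconstant regular functions; see \cite{Bri}. The circle of line bundles in Section \ref{examples} plays the role it has in interpolation on an annulus \cite{Abr}, and Lemma \ref{factor} adapts an argument from the theory of bundles on elliptic curves \cite{Ati}. Fej\'er means are used as in \cite{Dri}.

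\section{Twisted Column Relations}

Let $\cR$ be the algebra of real trigonometric polynomials on $\T^k=(\R/2\pi\Z)^k$, and let $\cR_\Q$ consist of those with rational coefficients. Put $u^m:=e^{im\cdot\theta}$. We expand $f\in\cR[t]$ in two ways,
\[
f=\sum_{j\ge0}f_j(\theta)\,t^j=\sum_{m\in\Z^k}u^mf^{(m)}(t),
\]
and $\deg f$ denotes the degree in $t$. Our column relations will be the relations among generators of subalgebras of $\cR[t]$. Finite generation will follow from the Artin--Tate lemma \cite[Proposition 7.8]{AM}: if a finitely generated algebra over a field is integral over a subalgebra, then the subalgebra is finitely generated.

\subsection{Hidden Squares and Hidden Inequalities}

Fix an even integer $D\ge2$, and set
\[
c:=(2D+1)^{k+1},\qquad \nu_j:=c+(2D+1)^j\quad(1\le j\le k),\qquad N:=Dc.
\]
Expansion in base $2D+1$ shows that, for $0\le l\le D$ and $|\alpha|\le2D$, the integers $l+\alpha\cdot\nu$ are distinct and satisfy
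\begin{equation}\label{digits}
|\alpha|c\le l+\alpha\cdot\nu<(|\alpha|+1)c.
\end{equation}
For $m\in\Z^k$ let
\[
\varphi_m:=\sum_{j=1}^k m_jt^{\nu_j},\qquad
e_m:=\sum_{l<D}\frac{(i\varphi_m)^l}{l!}=\sum_{|\alpha|<D}\frac{i^{|\alpha|}}{\alpha!}\,m^\alpha t^{\alpha\cdot\nu}.
\]
Then $\deg e_m<N$ and $e_m\equiv e^{i\varphi_m}\pmod{t^N}$.

Let $\ell$ be a linear functional on $\C[[t]]$ that vanishes on $t^N\C[[t]]$ and takes rational values on monomials. The space $\cO_\ell:=\C+t^N\ker\ell$ contains $t^{2N}\C[[t]]$. Hence it is an algebra, and it is closed under conjugation. Define
\[
\cB_\ell:=\{f\in\cR[t]:\ e^{-i\varphi_m}f^{(m)}\in\cO_\ell\text{ for all }m\in\Z^k\}.
\]

\begin{lemma}\label{fg}
$\cB_\ell$ is the algebra of polynomial functions on an irreducible real algebraic set, and it has a finite presentation over $\Q$ with generators in $\cR_\Q[t]$.
\end{lemma}

\begin{proof}
Since $\varphi_m$ is additive in $m$, $\cB_\ell$ is an algebra. It is defined by rational linear conditions, and it contains $t^{2N}\cR[t]$. For $r\in\cR_\Q$, let $\tilde r$ be the Taylor polynomial in $t$, of order $2N-1$, of $r(\theta_1+t^{\nu_1},\dots,\theta_k+t^{\nu_k})$. The elements $\tilde r$, $(r-\tilde r)^{2N}$ and $t^{2N}$ lie in $\cB_\ell$. Thus $\cR_\Q[t]$ is integral over $\cB_\ell\cap\cR_\Q[t]$, which is therefore finitely generated. Finally, $\cB_\ell$ is a domain, and an element vanishing on $\cV(\cB_\ell)$ vanishes on $\T^k\times\R$, so it is zero.
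\end{proof}

We call a polynomial \emph{even in $m$} if it is unchanged by $m\mapsto-m$.

\begin{lemma}[Hidden squares]\label{squares}
Let $W(s,m)$ be a rational polynomial of total degree less than $D$, even in $m$. There is a functional $\ell$ such that, for every $s\in\N$, the element $t^{2N}(1+st)^{2D}$ is a sum of squares in $\cB_\ell$ if and only if $W(s,m)=0$ for some $m\in\Z^k$.
\end{lemma}

\begin{proof}
Modulo $t^N$ we have
\[
(1+st)^De^{-i\varphi_m}\equiv\sum_{l\le D,\ |\alpha|<D}\binom Dl\frac{(-i)^{|\alpha|}}{\alpha!}\,s^lm^\alpha\,t^{l+\alpha\cdot\nu}.
\]
The exponents of $t$ are distinct and less than $N$, and only even values of $|\alpha|$ occur in $W$. So we can choose a rational $\ell$ with $\ell((1+st)^De^{-i\varphi_m})=W(s,m)$ identically. Put $g:=t^N(1+st)^D$. Then $e^{-i\varphi_m}g\in\cO_\ell$ if and only if $W(s,m)=0$.

If $W(s,m)=0$, then $g^2=(g\cos m\cdot\theta)^2+(g\sin m\cdot\theta)^2$ is a sum of squares in $\cB_\ell$. Conversely, let $g^2$ be a sum of squares in $\cB_\ell$, and let $h^2$ be a nonzero summand. Then $|h|\le|g|$ on $\T^k\times\R$. All zeros of $g$ are real, so $h(\theta,\cdot)/g$ is a bounded polynomial in $t$ for each $\theta$. Hence $h=rg$ with $0\ne r\in\cR$. If $r^{(m)}\ne0$, then $e^{-i\varphi_m}g\in\cO_\ell$, and $W(s,m)=0$.
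\end{proof}

For real numbers $y_0,y_1,\dots$, let $L_y$ be the linear functional with $L_y(t^j)=y_j$. We write $\|m\|$ for the Euclidean norm.

\begin{lemma}[Hidden inequalities]\label{schur}
Let $K\ge N$, let $\cW:=\operatorname{span}_\C\{t^N,\dots,t^K\}$, and let $G(m)$ be an even rational polynomial of degree at most $D-2$. One can compute rational numbers $y_1,\dots,y_{2K}$ and a rational polynomial $\rho$ with $\deg\rho<D$ such that $L_y(|g|^2)$ is positive definite on $\cW$ and, for every $y_0$ and $m$,
\begin{equation}\label{Pi}
\Pi(m):=\min_{g\in\cW}L_y(|e_m+g|^2)=y_0+\rho(m)+\|m\|^DG(m).
\end{equation}
\end{lemma}

\begin{proof}
Put $y_j:=1/(j+1)$ for $2N\le j\le2K$. Then $H:=(y_{j+l})_{N\le j,l\le K}$ is positive definite, being a Gram matrix in $L^2[0,1]$. Regard as unknowns the numbers $y_{\beta\cdot\nu}$ with $|\beta|$ even and $D\le|\beta|\le2D-2$. By \eqref{digits}, their indices lie in $[N,2N)$. Let all other $y_j$ with $0<j<2N$ be zero. Completing the square gives
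\[
\Pi(m)=L_y(|e_m|^2)-v^*H^{-1}v,\qquad
v_l:=\sum_{|\alpha|<D}\frac{i^{|\alpha|}}{\alpha!}\,m^\alpha y_{l+\alpha\cdot\nu}\quad(N\le l\le K).
\]
This is a polynomial in $m$ of degree at most $2D-2$. It is even, because $e_{-m}=\bar e_m$. The number $y_0$ enters only as an additive constant.

Write $|\sum_{j<D}(ix)^j/j!|^2=\sum_l\kappa_lx^l$ for real $x$. If $l$ is even and $D\le l\le2D-2$, then
\[
\kappa_l=\frac{i^l}{l!}\sum_{j=l-D+1}^{D-1}(-1)^j\binom lj=-\frac{2i^l}{l!}\binom{l-1}{D-1}\ne0.
\]
So for $|\beta|=l$, the coefficient of $m^\beta$ in $L_y(|e_m|^2)$ is a nonzero rational multiple of $y_{\beta\cdot\nu}$.

On the other hand, $y_{\beta\cdot\nu}$ multiplies $m^\alpha$ in some entry of $v$ only if $N+\alpha\cdot\nu\le\beta\cdot\nu$. By \eqref{digits}, this forces $|\alpha|\le|\beta|-D$. Every entry of $v$ has degree at most $D-1$ in $m$. Thus $y_{\beta\cdot\nu}$ affects only the terms of degree less than $|\beta|$ in $v^*H^{-1}v$. We may therefore choose the unknowns successively, for $|\beta|=2D-2,2D-4,\dots,D$, so that $\Pi$ and $\|m\|^DG$ have the same terms of degree at least $D$. Each step divides one rational number by another.
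\end{proof}

\subsection{Column Relations Attached to a Flow}

Let $\xi=\sum_j\xi_j\,\partial/\partial\theta_j$ be a vector field on $\T^k$ with $\xi_j\in\cR$, and let $a,b\in\T^k$. Consider the algebra
\begin{equation}\label{flowalg}
\cA\equiv\cA(\xi;a,b):=\{f\in\cR[t]:\ f_1=\xi f_0,\quad f(a,1)=f(b,1)\}.
\end{equation}
Geometrically, the cylinder $\T^k\times\R$ is creased along $t=0$, so that its rulings become tangent to the flow of $\xi$, and the points $(a,1)$ and $(b,1)$ are identified.

\begin{theorem}\label{flow}
Suppose that $\xi$ has no zeros. Then $\cA(\xi;a,b)$ fails to have the moment property if and only if $a$ and $b$ are distinct points on the same orbit of $\xi$.
\end{theorem}

Two lemmas precede the proof. We use the notation
\[
q:=t^2(t-1),\qquad \hat r:=r+t\,\xi r,\qquad J(r):=(1-t^2)\hat r\qquad(r\in\cR).
\]
The algebra $\cA$ contains $q\cR[t]$, every $J(r)$, and every $t^2r$ with $r(a)=r(b)$.

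\begin{lemma}\label{char}
$\cA$ is finitely generated, and each real character of $\cA$ is evaluation at a point of $\T^k\times\R$.
\end{lemma}

\begin{proof}
The elements $t^2$, $\hat r$ and $(r-\hat r)^2$ lie in $\cA(\xi;a,a)$. For $f\in\cA(\xi;a,a)$ we have $(f-f(a,1))(f-f(b,1))\in\cA$. So $\cR[t]$ is integral over $\cA$. Therefore $\cA$ is finitely generated, and each real character extends to a homomorphism $\chi:\cR[t]\to\C$.

We show that $\chi$ is real. Since $t^2,t^3\in\cA$, the number $\chi(t)$ is real. Let $r\in\cR$. If $\chi(t)\ne0,1$, then $\chi(r)=\chi(qr)/\chi(q)$. If $\chi(t)=0$, then $\chi(r)=\chi(J(r))$. Suppose $\chi(t)=1$. If $\chi(r')\neq0$ for some $r'\in\cR$ vanishing at $a$ and $b$, then $\chi(r)=\chi(t^2r'r)/\chi(t^2r')$. Otherwise $\chi|_\cR$ is evaluation at $a$ or at $b$. In every case $\chi(r)\in\R$.
\end{proof}

Let $\cA^\infty(\xi;a,b)$ be defined by \eqref{flowalg} with $C^\infty(\T^k)$ in place of $\cR$.

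\begin{lemma}[Automatic continuity]\label{cont}
Every positive functional $\Lambda$ on $\cA$ extends to a positive functional on $\cA^\infty(\xi;a,b)$ such that
\begin{equation}\label{est}
|\Lambda(f)|\le C_n\Big(\|f_0\|_{C^{k+2}}+\sum_j\|f_j\|_\infty\Big)\qquad(\deg f\le n).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\Lambda(1)=1$. If $g\cR\subseteq\cA$, then $r\mapsto\Lambda(g^2r)$ is a positive functional on $\cR$. By the Herglotz--Bochner theorem it is given by a measure on $\T^k$, so
\begin{equation}\label{HB}
|\Lambda(g^2r)|\le\Lambda(g^2)\|r\|_\infty .
\end{equation}
Taking $g=qt^j$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{est1}
|\Lambda(qt^jr)|\le\Lambda(q^2t^{2j})^{1/2}\|r\|_\infty .
\end{equation}

Next let $r(a)=r(b)=0$ and $\|r\|_\infty\le1$, and put $X:=\Lambda(t^4r^2)\ge0$. By \eqref{HB} with $g=t^2r$, and by \eqref{est1},
\[
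X^2\le\Lambda(t^8r^4)=\Lambda(t^4r^4)+\Lambda((t^8-t^4)r^4)\le X+C.
\]
So $X$ is bounded independently of $r$, and $\Lambda(t^2r)^2\le X$. After adding constants to $r$, we obtain $|\Lambda(t^2r)|\le C\|r\|_\infty$ whenever $r(a)=r(b)$.

Finally, $|J(u^m)|^2=(1-t^2)^2+t^2(1-t^2)^2(\sum_jm_j\xi_j)^2$. So \eqref{est1} gives $|\Lambda(J(u^m))|\le C(1+\|m\|)$. Summing Fourier series, we find $|\Lambda(J(r))|\le C\|r\|_{C^{k+2}}$.

Every $f\in\cA$ can be written as $J(f_0)+t^2f(\cdot,1)+qg$, where the coefficients of $g$ are fixed linear combinations of the $f_j$. This proves \eqref{est} on $\cA$. For $n\ge2$, the elements of $\cA$ of degree at most $n$ are $C^\infty$-dense in those of $\cA^\infty(\xi;a,b)$: approximate each $f_j$ with $j\ne1$, then restore the condition at $t=1$ by adding a small multiple of a fixed $t^2r$. Thus $\Lambda$ extends by continuity, and the extension is positive.
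\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
$(\Longrightarrow)$ Assume that $a=b$, or that $a$ and $b$ lie on different orbits. Let $\Lambda$ be positive, extended as in Lemma \ref{cont}, and let $f\in\cA$ be nonnegative on $\T^k\times\R$. We must show that $\Lambda(f)\ge0$. After adding $\varepsilon(1+t^{2n})$ with $2n>\deg f$, we may assume that $f>0$ and that its leading coefficient is a positive constant.

The monic factor of $f(\theta,\cdot)$ that carries the roots in the upper half-plane depends smoothly on $\theta$. Multiplying it by a smooth function of $\theta$, we obtain
\[
f=|g+ith|^2=g^2+t^2h^2,\qquad g,h\in C^\infty(\T^k)[t]\text{ real},\quad g_0>0.
\]
From $2g_0g_1=f_1=\xi(g_0^2)$ we get $g_1=\xi g_0$. Put $v:=h\,(\sum_j\xi_j^2)^{-1/2}$ and $\hat v_0:=v_0+t\,\xi v_0$. For $p\in\N$, $p\ge1$, let
\[
G_j:=e^{ip\theta_j}\big(p^{-1}\hat v_0+it\,\xi_jv\big)\qquad(1\le j\le k).
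\]
Differentiation shows that $(G_j)_1=\xi(G_j)_0$, and clearly $\sum_j|G_j|^2=t^2h^2+kp^{-2}\hat v_0^2$. Choose a smooth real function $r$, independent of $p$, such that $\eta:=k\hat v_0^2+t^4r^2$ takes the same value at $(a,1)$ and $(b,1)$. Let $F$ be the vector whose entries are $g$, $t^2r/p$, and the real and imaginary parts of the $G_j$. Its entries lie in $\cA^\infty(\xi;a,a)$, and
\[
\|F\|^2=f+p^{-2}\eta\in\cA^\infty(\xi;a,b).
\]
It suffices to prove $\Lambda(\|F\|^2)\ge0$ and let $p\to\infty$. If $a=b$, there is nothing more to do.

Otherwise, since $\|F(a,1)\|=\|F(b,1)\|$, there is a real skew-symmetric matrix $Y$ with $e^YF(b,1)=F(a,1)$. Let $\phi_\tau$ be the flow of $\xi$, and let $T>0$. The arcs $\phi_{[0,T]}(a)$ and $\phi_{[0,T]}(b)$ are compact and disjoint. Choose a smooth $\chi_0:\T^k\to[0,1]$ equal to $0$ on the first and to $1$ on the second, and put $\chi:=T^{-1}\int_0^T\chi_0\circ\phi_\tau\,d\tau$. Then $\chi(a)=0$, $\chi(b)=1$ and $|\xi\chi|\le1/T$. The vector
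\[
F':=e^{\chi Y}\big(F+t(1-t)(\xi\chi)\,YF_0\big)
\]
satisfies $F'_1=\xi F'_0$ and $F'(a,1)=F'(b,1)$. Hence $\Lambda(\|F'\|^2)\ge0$. The polynomial $\|F'\|^2-\|F\|^2$ has bounded degree and zero constant coefficient, and its other coefficients are uniformly $O(1/T)$. Letting $T\to\infty$ in \eqref{est} gives $\Lambda(\|F\|^2)\ge0$.

\smallskip
$(\Longleftarrow)$ Let $a\ne b$ be joined by an arc of an orbit. Let $\sigma$ be the time measure on this arc plus $\delta_a+\delta_b$, and put $\|g\|_\sigma^2:=\sum_j\int g_j^2\,d\sigma$. Since $\xi(b)\neq0$, there is a positive smooth function $r$ with
\[
\hat r(a,1)=1,\qquad\hat r(b,1)=-1.
\]
By $C^1$-approximation with two interpolation conditions, we may take $r\in\cR$. Then $\hat r^2\in\cA$, and $\hat r^2\ge0$ on $\cV(\cA)$ by Lemma \ref{char}. Define
\[
\Lambda_0(f):=\int\big((\xi r)^2f_0-r(\xi r)f_1+r^2f_2\big)\,d\sigma .
\]
Note that $\Lambda_0(\hat r^2)=0$.

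Let $g\in\cA$ have degree at most $1$, and put $y:=g_0/r$. Then $\Lambda_0(g^2)=\int r^4(\xi y)^2\,d\sigma$. The condition $g(a,1)=g(b,1)$ reads
\[
y(a)+y(b)=(r\,\xi y)(b)-(r\,\xi y)(a).
\]
So both $|y(a)+y(b)|$ and the oscillation of $y$ along the arc are at most $C\Lambda_0(g^2)^{1/2}$. The same bound follows for $|y|$ on the arc. As $g_0=yr$ and $g_1=y\,\xi r+r\,\xi y$, we get $\Lambda_0(g^2)\ge2c_1\|g\|_\sigma^2$ for some $c_1>0$. Now set
\[
\Lambda(f):=\Lambda_0(f)-c_1\int f_0\,d\sigma+\sum_{n\ge2}K_n\int f_{2n}\,d\sigma .
\]
We choose the constants $K_n$ successively so that $\Lambda(g^2)\ge c_n\|g\|_\sigma^2$, with $c_n>0$, for all $g\in\cA$ of degree at most $n$. This holds for $n=1$. For $n\ge2$, write $g=g'+g''$ with
\[
g'':=g_nt^n-\tfrac12\big(g_n(a)-g_n(b)\big)\hat r.
\]
Then $g',g''\in\cA$, $\deg g'<n$, and $\|g''\|_\sigma\le C\|g_n\|_\sigma$. Therefore
\[
\Lambda(g^2)\ge c_{n-1}\|g'\|_\sigma^2-C\|g'\|_\sigma\|g_n\|_\sigma+(K_n-C)\|g_n\|_\sigma^2,
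\]
with $C$ independent of $K_n$. A large $K_n$ completes the step. Thus $\Lambda$ is positive, while $\Lambda(\hat r^2)=-c_1\int r^2\,d\sigma<0$. It has no representing measure.
\end{proof}

\section{Main Theorem}

We now combine the constructions of the previous section.

\begin{proof}[Proof of Theorem \ref{main}]
Take $U$ as in Theorem \ref{dprm}. After adding a variable, we may assume that $k\geq1$ and that $m_k$ does not occur in $U$. Put $W(s,m):=U(s,m)U(s,-m)$, and fix an even $D\ge2\deg W+2$. The three presentations used below are fixed once and for all, independently of $s$. We give them a common number $d$ of generators by adding generators equal to zero.

\medskip
(i) $\Leftrightarrow$ (iv). Take $\ell$ from Lemma \ref{squares}. Choose rational generators of $\cB_\ell$ that include $t^{2N},\dots,t^{2N+2D}$, and let $V:=\cV(\cB_\ell)$. The element $f_s:=t^{2N}(1+st)^{2D}$ is a rational linear combination of the generators. Lemmas \ref{fg} and \ref{squares} give the equivalence.

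\medskip
(i) $\Leftrightarrow$ (ii). We use $\ell=0$, for which
\[
\cB_0\otimes\C=\bigoplus_{m\in\Z^k}u^m\big(\C e_m+t^N\C[t]\big).
\]
Choose a rational quadratic presentation of $\cB_0$ whose generators include $t^N,\dots,t^{2N-1}$. Let $\Delta$ be the largest degree of a generator. Adjoin $t^{2N},\dots,t^\Delta$ as further generators. Each is the product of two earlier ones, so the relations $q_1,\dots,q_r$ remain quadratic. A product of at most four generators has degree at most $4\Delta$, and every $t^j$ with $N\le j\le4\Delta$ is such a product.

Apply Lemma \ref{schur} with $K:=2\Delta$ and $G(m):=2W(s,m)^2-1$. Compute a rational $y_0>0$ so large that $y_0+\rho(m)+\|m\|^D>0$ on $\R^k$, and that $\Pi(m)>0$ for the finitely many frequencies $m$ occurring in products of at most two generators. Define
\[
\Lambda_y(f):=L_y(f^{(0)}),\qquad(\gamma_s)_\alpha:=\Lambda_y(x^\alpha)\quad(|\alpha|\le4),
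\]
where $x_1,\dots,x_d$ are the generators. These moments are rational. Moreover,
\begin{equation}\label{orth}
\Lambda_y(|g|^2)=\sum_mL_y(|g^{(m)}|^2).
\end{equation}
The form $L_y(|\cdot|^2)$ is positive definite on $\C e_m+\cW$ whenever $\Pi(m)>0$. Hence $M(2)\ge0$.

Suppose that $s\notin S$. Then $G\ge1$ on $\Z^k$, so $\Pi(m)>0$ for every $m\in\Z^k$. Fix $n$. The polynomials of degree at most $n$ in the generators lie in the sum of finitely many spaces
\[
u^m\operatorname{span}\{e_m,t^N,\dots,t^{K'}\}.
\]
For $j=K+1,\dots,K'$ in turn, put $y_{2j-1}:=0$ and choose $y_{2j}$ large. In the Gram matrix of $e_m,t^N,\dots,t^j$, the number $y_{2j}$ occurs only as the last diagonal entry. So these finitely many matrices can all be kept positive definite. By \eqref{orth}, $\Lambda_y$ now defines a positive extension $M(n)$ of $M(2)$.

Suppose that $s\in S$. Then $G(m)=-1$ at integer points with $m_k$ arbitrarily large. By \eqref{Pi}, $\Pi(m)<0$ at one of them. So there is $g\in\C e_m+\cW$ with $L_y(|g|^2)<0$. Let $h_1,h_2\in\R[x]$ represent the real and imaginary parts of $u^mg$. Since $|u^mg|^2=|g|^2$ is a linear combination of $1,t^N,\dots,t^{4\Delta}$, there is an identity in $\R[x]$,
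\[
h_1^2+h_2^2=F+\sum_jp_jq_j,\qquad\deg F\le4,\quad\Lambda_y(F)<0.
\]
Let $n\ge2$ exceed the degrees of $h_1$, $h_2$ and all $p_j$. Suppose that $\Lambda$ is the Riesz functional of a positive extension $M(n)$. Then $\Lambda(q_j^2)=\Lambda_y(q_j^2)=0$, so $\Lambda(p_jq_j)=0$ by the Cauchy--Schwarz inequality. This gives $0\le\Lambda(h_1^2+h_2^2)=\Lambda_y(F)<0$, a contradiction.

\medskip
(i) $\Leftrightarrow$ (iii). We work on $\T^{k+1}$, with angles $\theta_0,\dots,\theta_k$. For $\lambda\in\R^k$, let $\xi^\lambda$ be the vector field with components
\begin{equation}\label{field}
\xi_0:=\cos\theta_0+\sin\theta_0,\qquad\xi_j:=4\lambda_j\xi_0+\cos\theta_0-\sin\theta_0\quad(1\le j\le k).
\end{equation}
It has no zeros. Put $a:=(0,0,\dots,0)$ and $b:=(\pi/2,0,\dots,0)$. The orbit of $a$ is
\[
\theta_j=4\lambda_j\theta_0+\log(\cos\theta_0+\sin\theta_0),\qquad-\pi/4<\theta_0<3\pi/4.
\]
It meets $\{\theta_0=\pi/2\}$ only at the point where $\theta_j=2\pi\lambda_j$ for all $j\ge1$. By Theorem \ref{flow},
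\begin{equation}\label{integer}
\cA(\xi^\lambda;a,b)\text{ has the moment property}\iff\lambda\notin\Z^k.
\end{equation}

Now treat $\lambda$ as a variable. Let
\[
\cP:=\Q[x_1,\lambda_1,\dots,\lambda_k,h]\big/\big(U(x_1,\lambda),\ h(1+\|\lambda\|^2)-1\big),
\]
and let $\mathcal C$ be the kernel of the $\cP$-linear map
\[
\cP\otimes\cR_\Q[t]\longrightarrow(\cP\otimes\cR_\Q)\oplus\cP,\qquad
f\longmapsto\big(f_1-\xi^\lambda f_0,\ f(a,1)-f(b,1)\big).
\]
Then $\mathcal C$ is an algebra containing $\cP$. The integrality argument of Lemma \ref{char} applies with coefficients in $\cP$, so $\mathcal C$ is finitely generated over $\Q$. The displayed map sends $t(1-t)r$ to $(r,0)$ and $t^2\cos\theta_0$ to $(0,1)$. It is thus a surjection onto a free $\cP$-module, and it splits. Consequently its kernel commutes with specialization: the fibre of $\mathcal C\otimes\R$ over a real point $(x_1,\lambda,h)$ of $\cP$ is $\cA(\xi^\lambda;a,b)$.

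Let $\mathcal Q_s$ consist of the relations of a quadratic presentation of $\mathcal C$ that has $x_1$ among its generators, together with $x_1-s$. The elements $h,h\lambda_1,\dots,h\lambda_k$ are bounded on the real zeros of $\mathcal Q_s$. At any such zero $h\neq0$, so prescribing their values generates the same ideal as prescribing $h$ and $\lambda$. By Theorem \ref{fibre}, $\mathcal Q_s$ has the moment property if and only if $\cA(\xi^\lambda;a,b)$ has it for every $\lambda\in\R^k$ with $U(s,\lambda)=0$. By \eqref{integer}, this means that $s\notin S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{main} to an undecidable $S$. The existence of a positive extension of a given order, or of a sum of squares representation of a given degree, can be decided by Tarski's procedure. A computable bound on the order or the degree would therefore decide $S$.
\end{proof}

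\begin{remark}
For a positive functional, $\Lambda(\sum_jq_j^2)=0$ implies that every $q_j$ is a column relation. So (Q2) is undecidable even for a single relation of degree four.
\end{remark}

\section{Some Concrete Examples}\label{examples}

\begin{example}[The moment property without bounded polynomials]
Let $\xi$ have constant components that are linearly independent over $\Q$. A bounded element of $\cA(\xi;a,a)$ has degree $0$ in $t$ and is annihilated by $\xi$, so it is constant. By Theorem \ref{flow}, this algebra has the moment property. We obtain an irreducible example in every dimension $k+1\ge2$.
\end{example}

\begin{example}[A family that detects the integers]
Take $k=1$ in \eqref{field}. By \eqref{integer}, we obtain an algebraic family of three-dimensional real algebraic sets, with parameter $\lambda\in\R$, in which the moment property fails exactly for $\lambda\in\Z$.
\end{example}

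These examples are singular along $t=0$. We turn to the nonsingular surfaces of Theorem \ref{surface}. Let $E$ be the projective cubic $y^2=x^3+\beta x-1$, with origin $O$ at infinity. Put $P:=(0,i)$, so that $\dv x=P+\bar P-2O$. Since $\beta\ge0$, the polynomial $x^3+\beta x-1$ has simple roots and exactly one real root $e$, and $e>0$. Hence the closed subgroup
\[
\cG:=\{Q\in E:\ Q+\bar Q\sim2O\}=\{O\}\cup\{(x,y)\in E:\ x\le e,\ y\in i\R\}
\]
is a circle, and it contains $P$. Let $\cK$ be the field of meromorphic functions on $E$, with involution $h^*(X):=\overline{h(\bar X)}$. As usual, $\cL(A):=\{h\in\cK:\dv h+A\ge0\}\cup\{0\}$.

Let $\cA_\C$ be the complex algebra generated by $z,\bar z,w,\bar w$ subject to \eqref{rel}. Give $z,w$ weight $1$ and $\bar z,\bar w$ weight $-1$, and let $\cA_m$ be the part of weight $m$.

\begin{lemma}\label{structure}
The substitution $\bar z=x/z$, $w=z(y+i)/x$, $\bar w=(y-i)/z$ embeds $\cA_\C$ in $\cK[z,z^{-1}]$, and
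\[
\cA_m=z^m\bigcup_{n\ge0}\cL\big(m(P-O)+nO\big).
\]
\end{lemma}

\begin{proof}
The substitution respects \eqref{rel}. The algebra $\cA_0$ is generated by $x=z\bar z$ and $y=\bar zw-i$, and these satisfy the equation of $E$. So $\cA_0$ maps isomorphically onto the coordinate ring of $E\setminus\{O\}$. The first relation in \eqref{rel} gives $1\in\cA_{-m}\cA_m$ for all $m$. If $f\in\cA_m$ maps to zero, then $f\cA_{-m}=0$, and hence $f=0$. Finally, $x$ and $y-i$ generate the maximal ideal of $P$ in $\cA_0$, while $1$ and $(y+i)/x$ generate its inverse. The formula follows by taking powers.
\end{proof}

Thus the complex surface \eqref{rel} is a principal $\C^*$-bundle over $E\setminus\{O\}$, so it is nonsingular and irreducible. Over each real point of $E\setminus\{O\}$ lies the circle $|z|^2=x$ of $V_\beta$.

\begin{lemma}[Factorization]\label{factor}
Let $A_1,\dots,A_p$ be divisors on $E$, and let $H_{jl}=H_{lj}^*\in\cL(A_j+\bar A_l)$. Suppose that at each real point $X$, with real local parameter $\varpi$, the matrix $(\varpi^{A_j(X)+A_l(X)}H_{jl})$ is positive definite. Then $H$ is a sum of $p$ matrices of the form $(\omega v_jv_l^*)$, where for some $Q\in\cG$
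\begin{equation}\label{rankone}
v_j\in\cL(A_j+Q-O),\qquad\dv\omega=Q+\bar Q-2O,\qquad\omega\ge0\text{ on }E(\R).
\end{equation}
\end{lemma}

\begin{proof}
Give $\cK^p$ the Hermitian form $\langle v,v'\rangle:=v'^*H^{-1}v$. For $v\ne0$, the function $\langle v,v\rangle$ is nonzero and is nonnegative on $E(\R)$. We regard vector bundles as subsheaves of $\cK^p$. The dual $\cF^\#$ of a bundle $\cF$ has stalks
\[
\cF^\#_X:=\{v:\ \langle v,v'\rangle\text{ is regular at }X\text{ for all }v'\in\cF_{\bar X}\}.
\]
Then $\cF^{\#\#}=\cF$ and $\deg\cF^\#=-\deg\cF$. For $\cE:=\bigoplus_j\cO(A_j)$ we have $\cE^\#=H\bigoplus_l\cO(-\bar A_l)\subseteq\cE$. The two bundles agree at real points, and they differ at only finitely many conjugate pairs. Use the stalk of $\cE$ at one point of each pair and the stalk of $\cE^\#$ at the other. The result is a bundle $\cF\subseteq\cE$ with $\cF^\#=\cF$, hence of degree $0$.

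By Riemann--Roch, $\cF(O)$ has $p$ linearly independent sections. Their determinant is a section of a line bundle of positive degree, so it vanishes at some point $Q'$. A nontrivial linear combination of the sections then vanishes at $Q'$. Choose $Q$ with $O-Q'\sim Q-O$. After rescaling, we have a nonzero section $v$ of $\cF(Q-O)$. The nonzero function $\langle v,v\rangle$ lies in $\cL(Q+\bar Q-2O)$, and this divisor has degree $0$. So $Q\in\cG$, and $\omega:=1/\langle v,v\rangle$ satisfies \eqref{rankone}.

The orthogonal projection $v'\mapsto\omega\langle v',v\rangle v$ maps $\cF$ into itself. Hence $\cF$ is the orthogonal sum of a line bundle and a bundle of rank $p-1$ that is self-dual in $v^\perp$. Repeating the argument produces an orthogonal basis of $\cK^p$ made of such vectors $v$. For any orthogonal basis, $H=\sum_vvv^*/\langle v,v\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
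(ii) $\Leftrightarrow$ (iii). Averaging over the rotations $(z,w)\mapsto(e^{i\theta}z,e^{i\theta}w)$ shows that a bounded element has bounded components of each weight. Since $|z^mh|^2=x^m|h|^2$, the element $z^mh\in\cA_m$ is bounded if and only if $h\in\cL(m(P-O))$. This space is nonzero exactly when $mP=O$ in the group $E$.

\medskip
(i) $\Rightarrow$ (iii). Suppose that $P$ has finite order $m$, and let $\dv h=-m(P-O)$. After scaling $h$, the element $\zeta:=z^mh$ satisfies $\zeta\bar\zeta=1$. The real curve $\zeta=1$ is an unramified cover of $E\setminus\{O\}$ of degree $m$. It is irreducible, because $m$ is the exact order of $P$, and its genus is positive. Every point over a real point of $E\setminus\{O\}$ is real. By continuity, so is every point over $O$. By Theorem \ref{curves}, this curve lacks the moment property, and therefore so does the surface.

\medskip
(iii) $\Rightarrow$ (i). Let $\Lambda$ be positive. Let $f=\sum_mf_m$, with $f_m\in\cA_m$, be nonnegative on $V_\beta$. Choose $n\ge1$ with $f_m\in z^m\cL(m(P-O)+(2n-1)O)$ for all $m$. It suffices to prove $\Lambda(f)\geq0$ after replacing $f$ by $f+\varepsilon x^n$. We do so.

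At each point of $V_\beta$, the matrix $T:=(f_{j-l})_{1\le j,l\le p}$ is a Toeplitz matrix of the positive function $\theta\mapsto f(e^{i\theta}z,e^{i\theta}w)$. So $T$ is positive definite, and $x^{-n}T\to\varepsilon I$ as $x\to\infty$. Write $T_{jl}=z^jH_{jl}\bar z^l$ with $H_{jl}\in\cK$. Then $H$ satisfies the hypotheses of Lemma \ref{factor}, with $A_j:=j(P-O)+nO$. Summing all the entries of $T$, we see that
\begin{equation}\label{fejer}
\sum_{|m|<p}\Big(1-\frac{|m|}p\Big)f_m
\end{equation}
is a sum of functions $F=\omega\,|\sum_jz^jv_j|^2$, with $Q$, $v_j$ and $\omega$ as in \eqref{rankone}. For all $Q\in\cG$, such functions lie in the fixed finite-dimensional subspace $\sum_{j,l}z^j\bar z^l\cL(A_j+\bar A_l)$ of $\cA_\C$. We claim that $\Lambda(F)\ge0$. Letting $p\to\infty$ in \eqref{fejer} will then finish the proof.

First suppose that $Q=mP$ in the group $E$. Choose $h$ with $\dv h=Q-O-m(P-O)$. By Lemma \ref{structure}, $g:=\sum_jz^{j+m}hv_j$ lies in $\cA_\C$. The function $x^mhh^*$ is nonnegative and has the same divisor as $\omega$. So $F$ is a positive multiple of $|g|^2$, and $\Lambda(F)\ge0$.

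In general, since $P$ has infinite order, its multiples are dense in the circle $\cG$. Let $Q'\to Q$ through such multiples. For each $v_j\ne0$, pick a point $R_j$ of the effective divisor $\dv v_j+A_j+Q-O$, which has degree $n$. Let $R'_j$ be the point with $R_j'-R_j\sim Q'-Q$. Choose functions $\rho_j$ and $\omega'$ with
\[
\dv\rho_j=R_j'-R_j+Q-Q',\qquad\dv\omega'=Q'+\bar Q'-2O.
\]
Normalize them to agree with $1$ and $\omega$, respectively, at a fixed general real point. Then $\omega'$ is a positive multiple of $x-x(Q')$, or a positive constant if $Q'=O$. The data $Q'$, $\rho_jv_j$, $\omega'$ satisfy \eqref{rankone}. Writing $\rho_j$ and $\omega'$ as quotients of Weierstrass $\sigma$-functions shows that $\rho_j\to1$ and $\omega'\to\omega$ off a finite set. The corresponding functions $F'$ converge to $F$ on a dense subset of $V_\beta$, hence in the finite-dimensional space above. Therefore $\Lambda(F)=\lim\Lambda(F')\ge0$.

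\medskip
For the last assertion, the map $(x,y)\mapsto(-x,-iy)$ takes $E$ to $y^2=x^3+\beta x+1$ and $P$ to $(0,1)$. The double of this point has first coordinate $\beta^2/4$. For $\beta=0$ the point has order $3$. For $\beta=1$, and indeed for every odd positive integer $\beta$, it has infinite order by the Nagell--Lutz theorem.
\end{proof}

\end{document}
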